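\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ER}{\exists\RR}
\newcommand{\AR}{\forall\RR}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Recognizing zero-free polynomials]{Recognizing zero-free Dirichlet polynomials and stable polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a Dirichlet polynomial with integer coefficients vanishes in the right half-plane is complete for the existential theory of the reals. This determines the complexity of Nikolski's problem of recognizing the trigonometric polynomials whose dilates are complete. The same proof gives the exact complexity of polydisc stability in degree two, of the complex structured singular value, and of hyperbolicity and real stability in degree three. We also construct Dirichlet polynomials whose zeros in the right half-plane are all doubly exponentially high and doubly exponentially close to the imaginary axis.
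\end{abstract}

\maketitle

\section{Introduction}

Let $e_n(x)=\sqrt2\sin(\pi nx)$. With a sequence $a=(a_1,\dots,a_N)$ such that $a_1\ne0$, we associate the two functions
\[
\varphi_a(x)=\sum_{n\le N}a_ne_n(x),\qquad L_a(s)=\sum_{n\le N}\frac{a_n}{n^s},
\]
and the polynomial $F_a$ obtained from $L_a$ by regarding the $p^{-s}$, for $p$ prime, as independent variables. A.~Beurling \cite{Beu} observed that the dilates $\varphi_a(kx)$, $k\ge1$, can be complete in $L^2(0,1)$ only if $F_a$ has no zero in the open unit polydisc. The converse is due to J.~Neuwirth, J.~Ginsberg and D.~Newman \cite{NGN}. The condition also means that $L_a$ has no zero with $\Re(s)>0$. If a single prime is involved, it is checked by the Schur--Cohn test. In \cite[\S1.9(B), Problem three]{Nik}, N.~Nikolski asks how it can be recognized from the coefficients in general.

The same question is studied elsewhere under the name of stability testing. O.~Toker and H.~\"Ozbay \cite{TO} proved NP-hardness results for the stability of multidimensional systems and for the complex structured singular value. For products of half-planes, P.~Raghavendra, N.~Ryder and N.~Srivastava \cite{RRS} gave a polynomial time test in two variables. When the number of variables is free, J.~Saunderson \cite{Sau} showed that hyperbolicity of cubic forms is coNP-hard, and T.~Chin \cite{Chi} did the same for real stability. In each case, instability is expressed by a system of polynomial equations and inequalities in real unknowns, so that it belongs to the class $\ER$. These works leave the complexity undetermined between NP and $\ER$.

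We show here that the upper bound is the right one in all these cases, and already in the lowest possible degree. Thus a test for the completeness of the dilates of $\varphi_a$ is, up to a polynomial time translation, the same thing as a test for the solvability of an arbitrary real polynomial system. It is in this sense that we answer Nikolski's question: there is no efficient criterion unless $\mathrm P=\ER$, and incompleteness does not even admit short certificates unless $\mathrm{NP}=\ER$. The construction also gives an unconditional result. It produces incomplete systems for which both the zeros of $L_a$ and the distance from $e_1$ to the span are visible only at doubly exponential scales.

\section{Notation}\label{sec:notation}

We write $\DD$ for the open unit disc, $\TT$ for the unit circle, and $p_1<p_2<\cdots$ for the primes. If $d=\pi(N)$, then $F_a$ is the polynomial in $d$ variables such that
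\[
L_a(s)=F_a(p_1^{-s},\dots,p_d^{-s}).
\]
Let $E_a$ be the closed span of the dilates of $\varphi_a$ in $L^2(0,1)$. The Bohr transform sends $e_n$, for $n=\prod p_j^{\alpha_j}$, to the monomial $\zeta^\alpha$. It is unitary from $L^2(0,1)$ onto the Hardy space $H^2(\TT^\infty)$, and it maps $E_a$ onto the closure of the set of polynomial multiples of $F_a$. The following statement is classical.

\begin{Thm}\label{thm:classical}
Let $a_1\neq0$. The three properties below are equivalent:
\begin{enumerate}
\item $L_a$ has no zero with $\Re(s)>0$;
\item $F_a$ has no zero in $\DD^d$;
\item $E_a=L^2(0,1)$.
\end{enumerate}
The dilates of $\varphi_a$ form a Riesz basis if and only if $F_a$ has no zero in $\overline\DD^{\,d}$.
\end{Thm}

For the equivalence of (2) and (3), see \cite{Beu,NGN} or \cite[\S\S1.3--1.4]{Nik}, and for the last sentence see \cite{HLS}. Clearly (2) implies (1). Suppose that (2) fails. There is then a largest $\sigma>0$ such that $F_a$ vanishes somewhere in $\{|\zeta_j|\le p_j^{-\sigma}\}$. The maximum principle, applied to $1/F_a$ on the smaller polydiscs, gives $\chi\in\TT^d$ with $F_a((\chi_jp_j^{-\sigma})_j)=0$. By Kronecker's theorem, the nonzero function $s\mapsto F_a((\chi_jp_j^{-s})_j)$ is a locally uniform limit of vertical translates of $L_a$. So (1) fails, by Hurwitz's theorem.

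A decision problem belongs to $\ER$ if it has a polynomial time many-one reduction to the following one: given a Boolean combination of polynomial equations and inequalities with integer coefficients, decide whether it has a real solution. The complementary problems form the class $\AR$. One has $\mathrm{NP}\subset\ER\subset\mathrm{PSPACE}$ (see \cite{Can}, and \cite{Mei} for a recent improvement of the second inclusion).

Put $I=[1/2,2]$. By a \emph{basic system} we mean a list of $r\ge1$ equations in $q\ge2$ unknowns, each of one of the types
\begin{equation}\label{eq:basic}
t_i-1=0,\qquad t_i+t_j-t_k=0,\qquad t_i-t_j^{-1}=0.
\end{equation}
It is \emph{solvable} if it has a solution in $I^q$. Our starting point is a theorem of M.~Abrahamsen, A.~Adamaszek and T.~Miltzow, who call this problem ETR-INV.

\begin{Thm}[\cite{AAM}]\label{thm:AAM}
Deciding whether a basic system is solvable is $\ER$-complete.
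\end{Thm}

We also use a bound of G.~Jeronimo, D.~Perrucci and E.~Tsigaridas.

\begin{Thm}[\cite{JPT}]\label{thm:JPT}
Let $X\subset\RR^q$, $q\ge2$, be a compact connected set defined by $k$ polynomial equations and non-strict inequalities, and let $P$ be another polynomial. Suppose that all these polynomials have integer coefficients of modulus at most $H$, and degree at most the even integer $b$. If $\min_XP\ne0$, then
\[
\Big|\min_XP\Big|\ge\big(2^{4-q/2}\max(H,2q+2k)\,b^q\big)^{-q2^qb^q}.
\]
\end{Thm}

An \emph{elementary form} is a function on $I^q$ of the shape
\[
\ell(t)=c_0+\sum_{i=1}^q\big(c_it_i+c_i't_i^{-1}\big),
\]
with integer coefficients whose moduli add up to at most $33$. For a finite list $\Sigma$ of elementary forms, we define the defect
\[
\delta_\Sigma(t)=\max_{\ell\in\Sigma}|\ell(t)|.
\]
A basic system is identified with the list of its left-hand sides. We set
\[
\eps_m=\tfrac12\,8^{-2^m}\qquad(m\ge0),
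\]
so that $\eps_0=1/16$ and $\eps_{m+1}=2\eps_m^2$. For a real symmetric matrix $S$ and a complex vector $u$, we write $S[u]=\bar u^{\,T}Su$. All implied constants are absolute.

Let us describe the method. Solvability is a closed condition, whereas the existence of a zero in the open polydisc is an open one. We shall replace the equations by a quadratic penalty, and set against it a reward which is positive at every exact solution, but smaller than the penalty of any unsolvable system. This reward has to be doubly exponentially small, so it cannot be written in the input. It is produced by further equations, which are themselves only penalized. For that reason every error estimate must be linear in the defect. These estimates are proved in Section~\ref{sec:lemmas} and assembled in Section~\ref{sec:polydisc}. Section~\ref{sec:cubics} deals with half-planes, and Section~\ref{sec:examples} with the unconditional examples.

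\section{Auxiliary lemmas}\label{sec:lemmas}

\subsection{Unsolvable systems}

\begin{Lem}\label{lem:gap}
Let $\Phi$ be an unsolvable basic system with $q$ unknowns and $r$ equations, and let $m=5(q+r)+2$. Then $\delta_\Phi\ge\eps_m$ on $I^q$.
\end{Lem}

\begin{proof}
Replace each form $t_i-t_j^{-1}$ by $t_it_j-1$, and let $P$ be the sum of the squares of the $r$ resulting polynomials. It has degree at most $4$, its coefficients have modulus at most $9r$, and $0<P\le4r\delta_\Phi^2$ on $I^q$. The cube is defined by the $2q$ inequalities $2t_i-1\ge0$ and $2-t_i\ge0$. With $\rho=q+r\ge3$, Theorem~\ref{thm:JPT} gives
\[
4\rho\,\delta_\Phi^2\ge(144\rho\,4^\rho)^{-\rho8^\rho}\ge2^{-6\rho^28^\rho}.
\]
Hence $\delta_\Phi\ge2^{-4\rho^28^\rho}\ge2^{-4\cdot32^\rho}=2^{-2^m}\ge\eps_m$.
\end{proof}

\subsection{A recurrence}

Repeated squaring is the usual device for passing from equations to strict inequalities in the theory of the reals; see M.~Schaefer and D.~\v Stefankovi\v c \cite{SS}. We need a version built from elementary forms. Let $\Gamma_m$ be the following list, in the unknowns $x_0,\dots,x_m\in I$:
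\[
16x_0-17,\qquad x_{j+1}-x_j-x_j^{-1}+1\quad(0\le j<m).
\]

\begin{Lem}\label{lem:chain}
The forms of $\Gamma_m$ have a common zero in $I^{m+1}$, at which $x_m\neq1$. For every $x\in I^{m+1}$,
\[
|x_m-1|\le\eps_m+16\,\delta_{\Gamma_m}(x).
\]
\end{Lem}

\begin{proof}
Put $y_j=x_j-1$. The forms vanish when $y_0=1/16$ and $y_{j+1}=y_j^2/(1+y_j)$. This sequence stays in $(0,1/16]$, which proves the first claim.

Now let $\delta=\delta_{\Gamma_m}(x)$. Since $|y_m|\le1$, we may suppose that $\delta\le1/16$. We have $|y_0|\le\eps_0+2\delta$ and $|y_{j+1}|\le2y_j^2+\delta$. If $|y_j|\le\eps_j+2\delta$, then
\[
|y_{j+1}|\le2\eps_j^2+8\delta(\eps_j+\delta)+\delta\le\eps_{j+1}+2\delta,
\]
and the result follows by induction.
\end{proof}

\subsection{The Peaucellier cell}

The inversion $t\mapsto1/t$ will be carried out by Peaucellier's linkage. Linkages were used in connection with $\ER$ by M.~Schaefer \cite{Sch}. What matters here is the behaviour of approximate configurations. For complex numbers $U,V,Y$, let $\mathcal P(U,V,Y)$ stand for the four conditions
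\[
|U+V\pm Y|=\tfrac{26}5,\qquad|U-V\pm Y|=\tfrac{24}5.
\]
Note that $(26/5)^2-(24/5)^2=4$. We consider five complex unknowns $T,T',Y,V,Y'$, subject to the nine equalities and two inequalities
\begin{equation}\label{eq:linkage}
\begin{gathered}
\mathcal P(T,T',Y),\qquad\mathcal P(1+Y/5,V,Y'),\\
|2V-1|=1,\qquad|4T-5|\le3,\qquad|T'|\le2.
\end{gathered}
\end{equation}
We say that a condition $|X|=\varrho$ holds \emph{up to} $\eta$ if $\big||X|-\varrho\big|\le\eta$, and that $|X|\le\varrho$ holds up to $\eta$ if $|X|\le\varrho+\eta$.

\begin{Lem}\label{lem:linkage}
\textup{(a)} For each $t\in I$, the conditions \eqref{eq:linkage} have a solution with $T=t$, $T'=1/t$, and all five unknowns of modulus at most $6$.

\textup{(b)} If the five unknowns have modulus at most $6$ and satisfy \eqref{eq:linkage} up to $\eta$, then there is $t\in I$ such that $T=t+O(\eta)$ and $T'=1/t+O(\eta)$.
\end{Lem}

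\begin{proof}
(a) Suppose that $U\bar V=1$ and $|U-V|\le24/5$. Then $V$ is a real multiple of $U$, and $|U+V|^2-|U-V|^2=4$. So $\mathcal P(U,V,Y)$ holds with
\[
Y=i\,\frac U{|U|}\sqrt{(24/5)^2-|U-V|^2}.
\]
We use this first with the pair $(t,1/t)$, which gives a purely imaginary $Y$. We then put $W=1+Y/5$ and $V=1/\overline W$, and use it with the pair $(W,V)$ to get $Y'$. Since $2-\overline W=W$, we have $|2V-1|=1$. The remaining conditions are clear.

(b) The unknowns being bounded, we may assume that $\eta\le1/100$. Suppose first that $U,V,Y$ are any numbers of modulus at most $6$ which satisfy $\mathcal P(U,V,Y)$ up to $\eta$, and that $|U-V|\le9/2$. The triangle inequality gives $1/4\le|Y|\le5$. Squaring the four conditions and taking linear combinations, we find
\[
\Re(U\bar Y)=O(\eta),\qquad\Re(V\bar Y)=O(\eta),\qquad\Re(U\bar V)=1+O(\eta).
\]
Moreover
\[
|Y|^2\,\Im(U\bar V)=\Im(U\bar Y)\Re(V\bar Y)-\Re(U\bar Y)\Im(V\bar Y)=O(\eta).
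\]
Therefore $U\bar V=1+O(\eta)$.

The two inequalities in \eqref{eq:linkage} allow us to apply this to $(T,T',Y)$. In particular $W=1+Y/5$ has modulus at most $2$. As $|V|\le1+\eta$, it also applies to $(W,V,Y')$, so that $V\overline W=1+O(\eta)$. Multiplying the relation $|2V-1|=1+O(\eta)$ by $|W|$, we get $|2-\overline W|=|W|+O(\eta)$. After squaring, this reads $\Re(W)=1+O(\eta)$, that is, $\Re(Y)=O(\eta)$. Hence
\[
|Y|^2\,\Im(T)=\Re(T\bar Y)\Im(Y)+\Im(T\bar Y)\Re(Y)=O(\eta).
\]
Together with $|4T-5|\le3+\eta$, this shows that $T=t+O(\eta)$ for some $t\in I$. Finally $T\overline{T'}=1+O(\eta)$ gives $T'=1/t+O(\eta)$.
\end{proof}

\subsection{A bilinear form}

Let $S$ be a symmetric integer matrix of size $\nu$. We put
\begin{equation}\label{eq:F}
\kappa=1+\sum_{i,j}|S_{ij}|,\quad A=S+\kappa\,\mathrm{Id},\quad c=\kappa\nu,\quad F(z,w)=c-w^TAz,
\end{equation}
where $z,w\in\CC^\nu$, and we let $\lambda=\max_{u\in\TT^\nu}S[u]$. Note that $A[u]\ge\|u\|^2$ for every $u$.

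\begin{Lem}\label{lem:bilinear}
For $z,w\in\overline\DD^{\,\nu}$, we have $A[z]\le c+\lambda$ and $|w^TAz|\le c+\lambda$. If $\lambda<0$, then $F$ has no zero in $\overline\DD^{\,2\nu}$. If $\lambda>0$, then $F$ has a zero in $\DD^{2\nu}$.
\end{Lem}

\begin{proof}
The function $A[\cdot]$ is convex, and it equals $c+S[\cdot]$ on $\TT^\nu$. This gives the first bound. The second follows from $|w^TAz|^2\le A[z]A[\bar w]$, and it settles the case $\lambda<0$. If $\lambda=S[u]>0$ with $u\in\TT^\nu$, then $F(\varrho u,\varrho\bar u)=0$ for $\varrho^2=c/(c+\lambda)<1$.
\end{proof}

\section{Zeros in the polydisc}\label{sec:polydisc}

Our main result treats the open and the closed polydisc at the same time.

\begin{Thm}\label{thm:main}
Given a basic system $\Phi$, one can compute in polynomial time an integer $c\ge1$ and an integer matrix $A$, of some size $\nu$, such that $F(z,w)=c-w^TAz$ has the following properties.
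\begin{enumerate}
\item If $\Phi$ is solvable, then $F$ has a zero in $\DD^{2\nu}$.
\item If $\Phi$ is not solvable, then $F$ has no zero in $\overline\DD^{\,2\nu}$.
\end{enumerate}
\end{Thm}

\begin{remark}
The proof shows that $c$ and the entries of $A$ are bounded by a polynomial in the size of $\Phi$. So the result still holds if they are written in unary.
\end{remark}

The main step is to turn elementary forms into linear forms on a torus, at the cost of only a constant factor in the defect.

\begin{Lem}\label{lem:torus}
There is an absolute integer $C\ge1$ with the following property. Let $\Sigma$ be a list of $r$ elementary forms on $I^q$, and let $g$ be another elementary form. Put $\nu=23q+1$ and $M=11q+r$. One can compute in polynomial time linear forms $G,\Lambda_1,\dots,\Lambda_M$ on $\CC^\nu$, each with integer coefficients whose moduli add up to at most $C$, such that the following holds for $\Delta(u)=\max_j|\Lambda_j(u)|$.

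\textup{(a)} If $t\in I^q$ and $\delta_\Sigma(t)=0$, there is $u\in\TT^\nu$ with $\Delta(u)=0$ and $G(u)=g(t)$.

\textup{(b)} For each $u\in\TT^\nu$, there is $t\in I^q$ with
\[
\delta_\Sigma(t)\le C\Delta(u)\qquad\text{and}\qquad|G(u)|\le|g(t)|+C\Delta(u).
\]
\end{Lem}

\begin{proof}
The coordinate $u_1$ will stand for the constant $1$ wherever a constant term occurs. For each $i\le q$, take a copy $T_i,T_i',Y_i,V_i,Y_i'$ of the unknowns in \eqref{eq:linkage}, and write each of them as $3(u'+u'')$ with two new coordinates $u',u''$. Each condition of \eqref{eq:linkage} then reads $|X|=\varrho$ or $|X|\le\varrho$, where $X$ is a linear form. With an equality we associate the form $10(X-\varrho u')$, and with an inequality the form $10X-5\varrho(u'+u'')$, again with new coordinates. These eleven forms have integer coefficients, and we have used $10+9+4=23$ coordinates for the index $i$.

The last $r$ forms $\Lambda_j$, and the form $G$, are obtained from the members of $\Sigma$ and from $g$ by substituting $u_1,T_i,T_i'$ for $1,t_i,t_i^{-1}$. All coefficient sums are bounded by an absolute constant.

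Every number of modulus at most $2$ is a sum of two points of $\TT$. Hence (a) follows from Lemma~\ref{lem:linkage}(a), with $u_1=1$.

To prove (b), we may multiply $u$ by $\bar u_1$ and so assume that $u_1=1$. For each $i$, the five unknowns have modulus at most $6$ and satisfy \eqref{eq:linkage} up to $\Delta(u)$. Lemma~\ref{lem:linkage}(b) gives $t_i\in I$ with $T_i=t_i+O(\Delta(u))$ and $T_i'=t_i^{-1}+O(\Delta(u))$. The value of an elementary form at $t$ therefore differs by $O(\Delta(u))$ from the value of the corresponding linear form at $u$. This gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ have $q$ unknowns and $r$ equations, and put $m=5(q+r)+2$. Let $\Sigma$ be the union of $\Phi$ and $\Gamma_m$, taken in disjoint sets of unknowns, and let $g=x_m-1$. Apply Lemma~\ref{lem:torus}, put $K=36C$, and define a symmetric integer matrix $S$ by
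\begin{equation}\label{eq:S}
S[u]=|G(u)|^2-K^2\sum_{j=1}^M|\Lambda_j(u)|^2.
\end{equation}
We take for $F$ the polynomial \eqref{eq:F}. The whole construction takes polynomial time.

If $\Phi$ is solvable, then Lemma~\ref{lem:chain} shows that the forms of $\Sigma$ have a common zero at which $g\ne0$. By Lemma~\ref{lem:torus}(a), we have $S[u]>0$ for some $u\in\TT^\nu$. Lemma~\ref{lem:bilinear} gives (1).

Now let $u\in\TT^\nu$ be arbitrary, and let $t$ be given by Lemma~\ref{lem:torus}(b). By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:reward}
|G(u)|\le\eps_m+16\,\delta_\Sigma(t)+C\Delta(u)\le\eps_m+17C\Delta(u).
\end{equation}
If $\Phi$ is not solvable, Lemma~\ref{lem:gap} gives $\eps_m\le\delta_\Sigma(t)\le C\Delta(u)$. Consequently
\begin{equation}\label{eq:dominated}
\Delta(u)>0\quad\text{and}\quad|G(u)|\le\tfrac12K\Delta(u)\qquad(u\in\TT^\nu).
\end{equation}
Thus $S[u]\le-\frac34K^2\Delta(u)^2<0$ on $\TT^\nu$, and Lemma~\ref{lem:bilinear} gives (2).
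\end{proof}

\begin{Cor}\label{cor:polydisc}
Deciding whether a quadratic polynomial with integer coefficients has no zero in the open unit polydisc is $\AR$-complete. The same is true for the closed polydisc.
\end{Cor}

\begin{proof}
Separating real and imaginary parts shows that both problems are in $\AR$. Hardness follows from Theorems~\ref{thm:AAM} and~\ref{thm:main}.
\end{proof}

The degree cannot be lowered, since a nonzero polynomial $c_0+\sum c_j\zeta_j$ has no zero in the open polydisc exactly when $|c_0|\ge\sum_{j\ge1}|c_j|$. We come to the question raised in the introduction.

\begin{Cor}\label{cor:dirichlet}
Let the input be a list of integers $a_1,\dots,a_N$ with $a_1\ne0$. Each of the following properties is $\AR$-complete to decide:
\begin{enumerate}
\item $L_a$ has no zero with $\Re(s)>0$;
\item the dilates of $\varphi_a$ are complete in $L^2(0,1)$;
\item the dilates of $\varphi_a$ form a Riesz basis of $L^2(0,1)$.
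\end{enumerate}
This remains true if $a_n=0$ whenever $n>1$ is not a product of two distinct primes.
\end{Cor}

\begin{proof}
By Theorem~\ref{thm:classical}, these properties say that $F_a$ has no zero in the open or in the closed polydisc, so they are in $\AR$. Conversely, let $F$ be given by Theorem~\ref{thm:main} and substitute
\begin{equation}\label{eq:primes}
z_j=p_{2j-1}^{-s},\qquad w_j=p_{2j}^{-s}\qquad(1\le j\le\nu).
\end{equation}
We obtain a Dirichlet polynomial $L_a$ with $F_a=F$. Its length is at most $p_{2\nu}^2$, which is polynomial in $\nu$.
\end{proof}

Recall that the complex structured singular value $\mu(B)$ of a square matrix $B$, for independent scalar blocks, is the reciprocal of the least norm of a complex diagonal matrix $Z$ such that $\det(\mathrm{Id}-BZ)=0$. It is $0$ if there is no such $Z$.

\begin{Cor}\label{cor:mu}
For a matrix $B$ with rational entries, each of the properties $\mu(B)\le1$ and $\mu(B)<1$ is $\AR$-complete to decide.
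\end{Cor}

\begin{proof}
The determinant vanishes if and only if $v=BZv$ for some $v\ne0$, so both problems are in $\AR$. For hardness we turn the bilinear form into a determinant, in the spirit of \cite{TO}. Let $J$ be the $\nu\times\nu$ matrix with all entries equal to $1$, and put
\[
B=\begin{pmatrix}0&A/c\\ J&0\end{pmatrix},\qquad Z=\mathrm{diag}(w,z).
\]
Since $J$ has rank one,
\[
\det(\mathrm{Id}-BZ)=\det\big(\mathrm{Id}-c^{-1}J\,\mathrm{diag}(w)A\,\mathrm{diag}(z)\big)=F(z,w)/c.
\]
Hence $\mu(B)>1$ if $\Phi$ is solvable, and $\mu(B)<1$ if it is not.
\end{proof}

\section{Hyperbolic and stable cubics}\label{sec:cubics}

A real form $h$ is \emph{hyperbolic} in the direction $v$ if $h(v)\ne0$ and if, for every real vector $x$, the polynomial $\tau\mapsto h(x+\tau v)$ has only real zeros. By a theorem of L.~G\aa rding \cite{Gar}, it is then hyperbolic in every direction of the connected component of $\{h\ne0\}$ that contains $v$.

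A real polynomial is \emph{stable} if it has no zero whose coordinates all lie in the open upper half-plane. For a form, this amounts to hyperbolicity in every direction with positive coordinates. A probability measure $\mathbf p$ on the subsets $U$ of a finite set is \emph{strongly Rayleigh} if $\sum_U\mathbf p(U)\prod_{j\in U}X_j$ is stable \cite{BBL}.

\begin{Thm}\label{thm:cubic}
For rational data, each of the following properties is $\AR$-complete to decide:
\begin{enumerate}
\item a cubic form is hyperbolic in a given direction;
\item a cubic form with positive coefficients is stable;
\item a probability measure on the three-element subsets of a finite set is strongly Rayleigh.
\end{enumerate}
\end{Thm}

\begin{remark}
Again the degree is optimal. For a quadratic form, these properties can be read from the signature and from signs.
\end{remark}

The next lemma is a variant of Saunderson's construction \cite{Sau}. The passage to stability by a linear substitution is also the route taken in \cite{Chi}.

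\begin{Lem}\label{lem:cubic}
Given a rational quartic form $f$, one can compute in polynomial time a rational cubic form $\tilde h$, with positive coefficients, for which the following are equivalent: $f\ge0$ everywhere; $\tilde h$ is hyperbolic in the direction $(1,0,\dots,0)$; $\tilde h$ is stable.
\end{Lem}

\begin{proof}
For $x\in\RR^n$, write $f(x)=\langle R(x\otimes x),x\otimes x\rangle$, where $R$ is a rational symmetric matrix of size $n^2$. After dividing $f$ by a positive integer, we have $\|R\|\le1/2$. The matrix $Q=\mathrm{Id}-R$ is then positive definite. For $\tau\in\RR$ and $y\in\RR^{n^2}$, put
\[
h(\tau,x,y)=\tau^3-\tau\big(\|x\|^2+Q[y]\big)+\langle Qy,x\otimes x\rangle.
\]
As a polynomial in $\tau$, it has only real zeros if and only if
\[
27\langle Qy,x\otimes x\rangle^2\le4\big(\|x\|^2+Q[y]\big)^3.
\]
When $Q[y]=\beta>0$, the largest value of the left-hand side is $27\beta\,Q[x\otimes x]$. Furthermore
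\[
\inf_{\beta>0}\frac{4(\|x\|^2+\beta)^3}{27\beta}=\|x\|^4.
\]
So $h$ is hyperbolic in the direction $v_0=(1,0,0)$ if and only if $Q[x\otimes x]\le\|x\|^4$ for all $x$. This is the inequality $f\ge0$.

Let $v_1,v_2,\dots$ be the vectors $v_0+\frac12\xi$, where $\xi$ runs through the coordinate vectors of the $(x,y)$-space. Together with $v_0$ they form a basis, and we put $\tilde h(X)=h(\sum_kX_kv_k)$. As $\|Q\|\le3/2$, the symmetric trilinear form of $h$ is at least
\[
1-\tfrac32\cdot\tfrac14-\tfrac32\cdot\tfrac18>0
\]
on any three of the $v_k$. Hence $\tilde h$ has positive coefficients, and the nonzero vectors with nonnegative coordinates all lie in one component of $\{\tilde h\ne0\}$. By G\aa rding's theorem, $\tilde h$ is hyperbolic in all of these directions or in none of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The three problems are in $\AR$ by their definitions. Let $\Phi$ be a basic system and keep the notation of the proof of Theorem~\ref{thm:main}. On $\CC^\nu=\RR^{2\nu}$, consider the real quartic form
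\[
f(u)=2K^2C^2\sum_{j=1}^\nu\big(\nu|u_j|^2-\|u\|^2\big)^2-\|u\|^2S[u].
\]
If $\Phi$ is solvable, then $S[u]>0$ at some point of $\TT^\nu$, and $f(u)<0$ there.

Suppose that $\Phi$ is not solvable. To prove that $f\ge0$, we may assume that $\|u\|^2=\nu$. Put $\eta=\max_j\big||u_j|^2-1\big|$, and choose $u^\circ\in\TT^\nu$ with $|u_j-u_j^\circ|\le\eta$ for all $j$. Applying \eqref{eq:dominated} to $u^\circ$, we obtain
\[
|G(u)|\le\tfrac12K\big(\Delta(u)+C\eta\big)+C\eta\le\tfrac12K\Delta(u)+KC\eta.
\]
Hence $S[u]\le2K^2C^2\eta^2$, and $f(u)\ge2K^2C^2(\nu^2-\nu)\eta^2\ge0$.

Thus $f\ge0$ if and only if $\Phi$ is not solvable, and Lemma~\ref{lem:cubic} proves (1) and (2). For (3), replace each variable $X_k$ of $\tilde h$ by three new variables, and $X_k^j$ by their $j$-th elementary symmetric function divided by $\binom3j$. By the Grace--Walsh--Szeg\H o theorem, this polarization is stable if and only if $\tilde h$ is (see \cite{BBL}). It is a multiaffine cubic form with nonnegative coefficients, and it only remains to divide it by their sum.
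\end{proof}

\section{Explicit examples}\label{sec:examples}

We now apply the construction to the recurrence $\Gamma_m$ alone. No hypothesis from complexity theory is involved.

\begin{Thm}\label{thm:examples}
There is an absolute constant $\gamma>0$ with the following property. For $N$ large, put
\[
H_N=\exp\exp\big(\gamma\sqrt N/\log N\big).
\]
Then there are integers $a_1\neq0,a_2,\dots,a_N$, of modulus at most $N$, such that:
\begin{enumerate}
\item $L_a$ has zeros with $\Re(s)>0$;
\item all these zeros satisfy $\Re(s)\le1/H_N$ and $|\Im(s)|\ge H_N$;
\item $0<\mathrm{dist}(e_1,E_a)\le1/H_N$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $m$ be the largest integer such that $46m+48\le\pi(\sqrt N)$. Then $m\gg\sqrt N/\log N$. Write $\eps=\eps_m$. Apply Lemma~\ref{lem:torus} to $\Sigma=\Gamma_m$ and $g=x_m-1$, so that $2\nu=46m+48$. Define $S$, $F$ and $L_a$ by \eqref{eq:S}, \eqref{eq:F} and \eqref{eq:primes}. The length of $L_a$ is at most $N$. Since $\kappa=O(\nu)$, its coefficients are $O(\nu^2)=O(N/\log^2N)$.

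Lemmas~\ref{lem:chain} and~\ref{lem:torus}(a) show that $\lambda>0$. The estimate \eqref{eq:reward} is still valid, and $2\cdot17^2<36^2$. Therefore
\begin{equation}\label{eq:lambda}
0<\lambda\le2\eps^2.
\end{equation}
Assertion (1) follows from Lemma~\ref{lem:bilinear} and Theorem~\ref{thm:classical}.

Let $s=\sigma+i\tau$ be a zero with $\sigma>0$, and let $z,w$ be as in \eqref{eq:primes}. By Lemma~\ref{lem:bilinear} and homogeneity,
\[
c=w^TAz\le4^{-\sigma}(c+\lambda),
\]
so that $\sigma\le\lambda\le2\eps^2$. The same lemma gives
\[
\|z-\bar w\|^2\le A[z-\bar w]=A[z]+A[\bar w]-2c\le2\lambda\le4\eps^2.
\]
The first two coordinates involve the primes $2,3$ and $5,7$. We thus find integers $k,l$ with
\[
\tau\log6=2\pi k+O(\eps),\qquad\tau\log35=2\pi l+O(\eps).
\]

Suppose that $k=l=0$. Then $s=O(\eps)$, and $L_a(0)=O(\eps N\log N)$ has modulus less than $1$ for large $N$. But $L_a(0)=-S[\mathbf 1]$, where $\mathbf 1=(1,\dots,1)$. At this point all the unknowns of the linkages equal $6$. So $G(\mathbf 1)=5$, while the form attached to a condition $|2V-1|=1$ takes the value $100$. This gives $L_a(0)>1$, a contradiction.

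Hence $(k,l)\ne(0,0)$, and $k\log35-l\log6=O(\eps)$. By Baker's theorem \cite[Theorem 3.1]{Bak}, there is an absolute constant $C'$ such that
\[
|k\log35-l\log6|\ge(2+|k|+|l|)^{-C'}.
\]
It follows that $1+|\tau|\gg\eps^{-1/C'}$. This proves (2), provided that $\gamma$ is small enough.

Evaluation at a zero of $F$ in $\DD^{2\nu}$, the other variables being set to $0$, is a bounded functional on $H^2(\TT^\infty)$. It annihilates the multiples of $F$ but not the constant $1$. So the distance in (3) is positive.

For the upper bound, put $\psi=w^TAz/(c+\lambda)$ and $\theta=c/(c+\lambda)<1$. Then $\psi(0)=0$, $|\psi|\le1$ on the closed polydisc, and $F=(c+\lambda)(\theta-\psi)$. The function $b=(\theta-\psi)/(1-\theta\psi)$, a Blaschke factor composed with $\psi$, is therefore a uniform limit of polynomial multiples of $F$. On the torus,
\[
|1-\theta b|^2=\frac{(1-\theta^2)^2}{|1-\theta\psi|^2}\le(1-\theta^2)\,\Re\Big(\frac{1+\theta\psi}{1-\theta\psi}\Big),
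\]
and the last factor has mean value $1$. By \eqref{eq:lambda}, we conclude that
\[
\mathrm{dist}(e_1,E_a)^2\le1-\theta^2\le2\lambda\le4\eps^2.\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:JPT}, applied to $-S[\cdot]$ on $\TT^\nu\subset\RR^{2\nu}$, shows that a nonzero $\lambda$ is at least $\exp(-e^{O(\nu)})$ in modulus whenever the entries of $S$ are $O(\nu)$. The doubly exponential smallness in \eqref{eq:lambda} is therefore the most that such a matrix allows.
\end{remark}

\end{document}
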